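# The KPZ limit of the quantum asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quantum asymmetric simple exclusion process of Jin, Krajenbrink and Bernard on a ring of $N$ sites, with an asymmetry $N^{-1/2}$. We determine the scaling limit of its operator-valued Hopf–Cole field, by computing all the multi-time correlations of bounded continuous functions of this field, in any time order. The limit is not commutative. It is given by $Z_t\,\mathbb E[\,\cdot\,|\mathcal F_t]$, where $Z$ solves the classical stochastic heat equation. The proof relies on a hypocoercive estimate for the two-replica dynamics.

**Contents.** 1. Introduction. 2. Chaos expansion and replicas. 3. The scrambling estimate. 4. The KPZ limit. 5. Appendix.

## 1 Introduction

Let $N$ be even, and let $\mathcal C_N$ be the set of interfaces $h:\mathbb Z/N\mathbb Z\to\mathbb Z$ with $|h(k)-h(k-1)|=1$ and $h(0)$ even. On $\ell^2(\mathcal C_N)$, we set $J_k|h\rangle=|h+2\delta_k\rangle$ if $h$ has a local minimum at $k$, and $J_k|h\rangle=0$ otherwise. We take
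$$\varepsilon=N^{-1/2},\qquad p=1+\varepsilon,\qquad q=1-\varepsilon,\qquad K_{k,+}=\sqrt p\,J_k,\qquad K_{k,-}=\sqrt q\,J_k^*.$$
The interface is coupled to a bosonic bath through the Hudson–Parthasarathy equation [HP84]
$$dU_t=\sum_{\alpha=(k,\pm)}\Big(K_\alpha\,dB_\alpha^*-K_\alpha^*\,dB_\alpha-\tfrac12K_\alpha^*K_\alpha\,dt\Big)U_t,\qquad U_0=1. \tag{1.1}$$
Here the $B_\alpha$ are the annihilation processes of a Fock space with vacuum $\Omega$. The solution is unitary, and observables evolve by $j_t(X)=U_t^*XU_t$.

Set $\eta_k(h)=1$ if $h(k)<h(k-1)$, and $\eta_k(h)=0$ otherwise. Then $\eta$ belongs to the set $\mathcal X$ of configurations with $N/2$ particles, $J_k$ moves a particle from $k$ to $k+1$, and $h$ records the integrated current. Up to a Jordan–Wigner transformation, (1.1) is the *quantum asymmetric simple exclusion process* (Q-ASEP) of Jin, Krajenbrink and Bernard [JKB20], in the periodic setting of [BEHM22].

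It was shown in [JKB20] that the transform of Gärtner [Gär88] linearises the drift of this model, and an operator-valued KPZ equation was derived by a formal passage to the limit. The authors found that the Itô table of the noise becomes classical. They also argued that some quantum character should survive, since the non-linearity comes from the commutator of the noise. This leaves a basic problem: *what is the continuum limit, and does it differ from the classical KPZ equation?* As far as we know, the limit has not been constructed before. In this paper we answer both questions on the ring.

### 1.1 The scaling limit

For $t\ge0$ we write $\bar t=N^2t/2$. Let $\mathbb T=\mathbb R/\mathbb Z$. For $h\in\mathcal C_N$, let $z_t(h)\in C(\mathbb T)$ be the exponential of the linear interpolation of
$$k/N\mapsto \nu\bar t-\lambda h(k),\qquad \lambda=\tfrac12\log(p/q),\quad \nu=2-2\sqrt{pq}.$$
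We identify functions on $\mathcal C_N$ with diagonal operators. The quantum Hopf–Cole field is $\hat Z^N_t(u)=j_{\bar t}\big(z_t(\cdot)(u)\big)$, for $u\in\mathbb T$. These operators commute at a fixed time, and for a bounded function $F$ on $C(\mathbb T)$ we have $F(\hat Z^N_t)=j_{\bar t}(F\circ z_t)$. We start from stationary slopes, that is, we work in the state
$$\langle O\rangle_N=\frac1{|\mathcal X|}\sum_{h:\,h(0)=0}\langle h\otimes\Omega,\;O\,h\otimes\Omega\rangle .$$

Let $\xi$ be a space-time white noise, and let $Z$ solve
$$\partial_tZ=\tfrac12\partial_u^2Z+Z\xi,\qquad u\in\mathbb T, \tag{1.2}$$
with $-\log Z_0$ an independent Brownian bridge. Thus $-\log Z$ is the Hopf–Cole solution of the KPZ equation. Let $(\mathcal F_t)$ be the filtration of $Z$, and regard $E_t=\mathbb E[\,\cdot\,|\mathcal F_t]$ as a projection on $L^2(\mathbb P)$. We introduce the positive operators
$$\hat Z_t(u)=Z_t(u)\,E_t .$$
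They commute at a fixed time, and their joint functional calculus is
$$F(\hat Z_t)=F(Z_t)\,E_t+F(0)\,(1-E_t). \tag{1.3}$$

**Theorem 1.1 (Quantum KPZ limit).** *Let $F_1,\dots,F_n$ be bounded continuous functions on $C(\mathbb T)$, and let $t_1,\dots,t_n\ge0$ be in any order. Then*
$$\lim_{N\to\infty}\big\langle F_1(\hat Z^N_{t_1})\cdots F_n(\hat Z^N_{t_n})\big\rangle_N=\mathbb E\big[F_1(\hat Z_{t_1})\cdots F_n(\hat Z_{t_n})\,\mathbf 1\big].$$

When the times first increase and then decrease, the right-hand side is a correlation of the classical equation. That case follows from the theorem of Bertini and Giacomin [BG97]; the content of Theorem 1.1 lies in the other orders. If all the $F_i$ vanish at $0$, the limit is the expectation of $\prod_iF_i(Z^{(i)}_{t_i})$ for a branching family of solutions of (1.2). In this family, $Z^{(i)}$ and $Z^{(i+1)}$ coincide up to time $t_i\wedge t_{i+1}$ and evolve independently afterwards. Operator processes of the form $F(Z_t)E_t$ are the *weak Markov flows* of Bhat and Parthasarathy [BP95].

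**Corollary 1.2.** *Let $s<t$, let $F,G$ be real, bounded and continuous, and set $O_N=[F(\hat Z_t^N),G(\hat Z^N_s)]$. Then*
$$\lim_{N\to\infty}\langle O_N^*O_N\rangle_N=\mathbb E\Big[\big(G(Z_s)-G(0)\big)^2\,\mathrm{Var}\big(F(Z_t)\,\big|\,\mathcal F_s\big)\Big].$$

Indeed, by (1.3) the limiting commutator maps $\mathbf 1$ to $(G(Z_s)-G(0))(1-E_s)F(Z_t)$. The right-hand side is positive for $F(Z)=G(Z)=\arctan Z(0)$. Hence no classical random field describes the limit.

### 1.2 Displacement of the past height

Let us explain where the projections come from. To apply an observable at time $t$ and then one at time $s<t$, one runs the unitary evolution backwards from $t$ to $s$. If the first observable has disturbed the system, the backward evolution does not undo the growth, and the bath keeps pushing the interface upwards. On the KPZ scale this extra growth is infinite, so the Hopf–Cole field at time $s$ is found equal to $0$.

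To state this precisely, let $\mathsf E_t$ be the projection onto the vectors for which the bath is in the vacuum after time $t$.

**Theorem 1.3.** *Let $s<t$, let $F$ be bounded and continuous, and set $O_N=(1-\mathsf E_{\bar s})F(\hat Z^N_t)$. If $r_N=o(N)$, then*
$$\lim_{N\to\infty}\Big\langle O_N^*\;\mathbf 1\big\{\|\hat Z^N_s\|_\infty\ge e^{-r_N}\big\}\;O_N\Big\rangle_N=0 .$$

The proof amounts to showing that the fluctuating part of an evolved observable spreads over a positive fraction of the ring. This is an effect of the asymmetry. In the symmetric model the fermions are free for each realisation of the noise, so the degree of an operator is conserved.

Correlations out of time order are governed by a replicated master equation, see Blocher and Mølmer [BM19]. For the Q-ASEP, Bernard, Essler, Hruza and Medenjak [BEHM22] identified the replicated generators with non-Hermitian spin chains and found their local conserved charges. The six-letter chain of Section 3 is a sector of such a chain. Their analysis of large times and of operator spreading concerns the symmetric case. The effect of a weak interaction on that case is studied, at the level of theoretical physics, by Bernard, Hübner and Scopa [BHS26].

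Our main estimate shows that the antisymmetric part of the two-replica generator produces a decay at rate $1/N$, away from a small space of hydrodynamic modes. This is much faster than the diffusive rate $N^{-2}$. We obtain it with a modified energy, in the manner of Villani [Vil09] and of Dolbeault, Mouhot and Schmeiser [DMS15].

Our results concern the half-filled ring. They do not cover the out-of-time-order correlations of the density field $\partial_u\log Z$, which is not continuous at $Z=0$.

Section 2 reduces the problem to a two-replica evolution and states the scrambling estimate, which is proved in Section 3. Section 4 contains the proofs of Theorems 1.1 and 1.3. The Appendix gathers the classical results that we use, and a counting lemma. Throughout, $N$ is large and $a\lesssim b$ means $a\le Cb$. The constants $c,C>0$ do not depend on $N$, nor on the parameters $\theta$ and $\kappa$ introduced below.

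## 2 Chaos expansion and replicas

### 2.1 Time-ordered products

We use the standard properties of (1.1) with bounded coefficients [Par92, Ch. III]. Let $\mathcal P_t$ be the semigroup generated by $X\mapsto\sum_\alpha(K_\alpha^*XK_\alpha-\frac12\{K_\alpha^*K_\alpha,X\})$. The operator $j_t(X)$ commutes with $\mathsf E_t$, and
$$\mathsf E_t\,j_{t+s}(X)\,\mathsf E_t=j_t(\mathcal P_sX)\,\mathsf E_t. \tag{2.1}$$
On diagonal operators, $\mathcal P_t$ is the semigroup of the classical chain $(h_t)$ in which local minima flip at rate $p$ and local maxima at rate $q$. Let $\mathbb P_N$ be its law when $h_0(0)=0$ and $\eta(h_0)$ is uniform. Let $(\mathcal F^N_t)$ be its filtration, and set $Z^N_t=z_t(h_{\bar t})$. At all times, $\eta(h_t)$ is uniform on $\mathcal X$.

We write $\langle O\rangle_N=\langle\Psi,O\Psi\rangle$, where $\Psi=|\mathcal X|^{-1/2}\bigoplus_{h(0)=0}h\otimes\Omega$ lives in a direct sum of copies of the Hilbert space. For $t_1<\dots<t_m$, set
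$$I_N\Big(\prod_if_i(h_{t_i})\Big)=j_{t_m}(f_m)\cdots j_{t_1}(f_1)\Psi .$$
Applying (2.1) from the largest time downwards, one sees that $I_N$ extends to an isometry on $L^2(\mathbb P_N)$, and that
$$\langle\Psi,I_N\Phi\rangle=\mathbb E_N\Phi,\qquad \mathsf E_sI_N\Phi=I_N\mathbb E_N[\Phi|\mathcal F^N_s],\qquad j_s(f)I_N\Phi_0=I_N\big(f(h_s)\Phi_0\big), \tag{2.2}$$
whenever $\Phi_0$ is $\mathcal F^N_s$-measurable.

### 2.2 The chaos expansion

A *word* on $(0,t)$ is a sequence $\omega=((s_1,\alpha_1),\dots,(s_n,\alpha_n))$ with $0<s_1<\dots<s_n<t$. We write $d\omega$ for the sum over $n$ and the $\alpha_i$ combined with Lebesgue measure in the times; the empty word has mass one. Let $n_\pm(\omega)$ be the number of signs $\pm$ in $\omega$, and set $|\omega|=n$ and $Q(\omega)=n_+-n_-$. With $\partial_\alpha X=[X,K_\alpha]$, define
$$\Gamma^\omega=\mathcal P_{s_1}\partial_{\alpha_1}\mathcal P_{s_2-s_1}\cdots\partial_{\alpha_n}\mathcal P_{t-s_n}.$$
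The quantum Itô formula gives
$$j_t(X)\,\psi\otimes\Omega=(\mathcal P_tX)\psi\otimes\Omega+\sum_\alpha\int_0^tj_s(\partial_\alpha\mathcal P_{t-s}X)\,dB_\alpha^*(s)\,\psi\otimes\Omega .$$
By iteration, the Fock component of this vector at $\omega$ is $(\Gamma^\omega X)\psi$.

Now take $\Phi=\Phi_0\prod_{i=1}^mf_i(h_{t_i})$, with $s=t_0<t_1<\dots<t_m$, $|f_i|\le1$, and $\Phi_0$ bounded and $\mathcal F_s^N$-measurable. Split a word $\omega$ on $(s,t_m)$ into its pieces $\omega_i$ on $(t_{i-1},t_i)$, and set
$$X^{(m)}=\Gamma^{\omega_m}(f_m),\qquad X^{(i)}=\Gamma^{\omega_i}\big(X^{(i+1)}f_i\big),\qquad X_\omega=X^{(1)}. \tag{2.3}$$
Since $U$ is a cocycle and $j_t$ is multiplicative, the component of $U_sI_N\Phi$ at $\omega$ is $X_\omega U_sI_N\Phi_0$.

The operator $X_\omega$ maps $|h\rangle$ to a multiple of $|h+\Delta_\omega\rangle$, where $\Delta_\omega$ is the sum of $\pm2\delta_k$ over the entries $(k,\pm)$ of $\omega$. Therefore $X_\omega^*\chi X_\omega$ is diagonal for every indicator function $\chi$ on $\mathcal C_N$, and
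$$\big\|j_s(\chi)(1-\mathsf E_s)I_N\Phi\big\|^2=\int_{\omega\ne\emptyset}\mathbb E_N\Big[|\Phi_0|^2\,\chi(h_s+\Delta_\omega)\,|X_\omega(h_s+\Delta_\omega,h_s)|^2\Big]d\omega . \tag{2.4}$$
We also have $\int|X_\omega(h+\Delta_\omega,h)|^2d\omega\le1$ for every $h$, since this is the squared norm of a product of contractions applied to $h\otimes\Omega$.

### 2.3 Two replicas

Let $\mathrm{vol}(h)=\frac12\sum_kh(k)$. Let $\mathcal K$ be the Hilbert space of matrices indexed by $\mathcal X$, with $\|x\|^2=|\mathcal X|^{-1}\sum|x(\eta,\eta')|^2$. Consider an operator $X$ that displaces all interfaces by the same $\Delta$. We say that it has *twist* $\theta\in\mathbb R$ and *reduced form* $x\in\mathcal K$ if
$$X(h+\Delta,h)=e^{i\theta\,\mathrm{vol}(h)}\,x\big(\eta(h+\Delta),\eta(h)\big),$$
the other entries of $x$ being zero. We let $J_k$ also act on $\ell^2(\mathcal X)$, and define on $\mathcal K$
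$$\ell_kx=J_kx,\qquad r_kx=e^{i\theta}xJ_k,\qquad L_k=\ell_k-r_k .$$
The commutators $[J_k,X]$ and $[J_k^*,X]$ have twist $\theta$ and reduced forms $L_kx$ and $L_k^*x$. Since $J_k^*J_k-J_kJ_k^*=\eta_k-\eta_{k+1}$ telescopes around the ring, we can define the *activity* by
$$A=\sum_kL_k^*L_k=\sum_kL_kL_k^*.$$
For the same reason, $\mathcal P_t$ acts on reduced forms as $e^{t\mathcal G}$, with
$$\mathcal G=-A+\varepsilon\sum_k(\ell_k^*r_k-\ell_kr_k^*).$$
We keep the notation $\Gamma^\omega$ for the action on reduced forms.

For an operator $M$ on $\mathcal K$, let $\|M\|_1$ and $\|M\|_2$ be its trace and Hilbert–Schmidt norms. For $p',q'\geq 0$, set
$$\mathcal L_{p',q'}M=\mathcal GM+M\mathcal G^*+\sum_k\big(p'L_kML_k^*+q'L_k^*ML_k\big),\qquad \mathcal L=\mathcal L_{p,q}.$$
The Dyson series and the identity $\mathcal G+\mathcal G^*=-2A$ give
$$e^{t\mathcal L_{p',q'}}|x\rangle\langle x|=\int\Big(\frac{p'}p\Big)^{n_+}\Big(\frac{q'}q\Big)^{n_-}|\Gamma^\omega x\rangle\langle\Gamma^\omega x|\,d\omega,\qquad \operatorname{tr}\mathcal L_{p',q'}M=(p'+q'-2)\operatorname{tr}AM. \tag{2.5}$$
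In particular $e^{t\mathcal L}$ preserves positivity and the trace.

Let $M(\eta^1,\eta^2;\eta^4,\eta^3)$ be the entry of $M$ between the normalised matrix units $(\eta^1,\eta^2)$ and $(\eta^4,\eta^3)$. We call $M$ *balanced* if this entry vanishes unless $\eta^1-\eta^2=\eta^4-\eta^3$. This property is preserved by $\mathcal L$.

**Proposition 2.1 (Scrambling).** *Fix $\delta>0$. There exist $c,C>0$ such that*
$$\operatorname{tr}\big(\mathbf 1\{A\le cN\}\,e^{t\mathcal L}M\big)\le CN^{-1/2},$$
*uniformly over all $\theta$, all $t\ge\delta N^2$ and all balanced $M\ge0$ with $\operatorname{tr}M\le1$ and $\|M\|_2^2\le1/N$.*

## 3 The scrambling estimate

### 3.1 A chain with six letters

Set $(\zeta^1,\zeta^2,\zeta^3,\zeta^4)=(\eta^1,1-\eta^2,\eta^3,1-\eta^4)$ and $\sigma_k=\{i:\zeta^i_k=1\}$. The balance condition says that every $\sigma_k$ has two elements. A balanced $M$ is thus a function $f$ of a string $\sigma$ in the six letters
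$$\mathsf a=\{1,3\},\qquad\mathsf b=\{1,4\},\qquad\mathsf c=\{1,2\}$$
and their complements $\bar{\mathsf a},\bar{\mathsf b},\bar{\mathsf c}$. We have $\|f\|=\|M\|_2$, where $\|f\|$ is the $\ell^2$ norm. The *class* of a letter $S$ is $\{S,\bar S\}$.

Each $\zeta^i$ has $N/2$ particles. It follows that $S$ and $\bar S$ occur the same number $n_S$ of times, so the densities $\rho_S=2n_S/N$ satisfy $\rho_{\mathsf a}+\rho_{\mathsf b}+\rho_{\mathsf c}=1$. Two kinds of strings are special:

- Those with $n_{\mathsf c}=0$ have $\eta^1=\eta^2$ and $\eta^3=\eta^4$. They index the block of $M$ on the diagonal matrices of $\mathcal K$.
- Those with $n_{\mathsf b}=0$ have $\eta^1=\eta^4$ and $\eta^2=\eta^3$. They index the diagonal entries of $M$.

We write $f^{\mathsf c}=\mathbf 1\{n_{\mathsf c}\ge1\}f$.

On the bond $(k,k+1)$, define
$$e_1M=\ell_kM,\qquad e_2M=-r_kM,\qquad e_3M=Mr_k,\qquad e_4M=-M\ell_k,$$
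and $e=\sum_ie_i$, so that $eM=[L_k,M]$. The operator $e_i$ moves a particle of $\zeta^i$ from $k$ to $k+1$, with the sign $(-1)^{i+1}$, and with the phase $e^{i\theta}$ in the second and third cases. For $i\ne j$, it commutes with $e_j$ and $e_j^*$. Expanding the definition of $\mathcal L$, we find
$$\mathcal L=-H+\varepsilon V,\qquad H=\sum_kH_k,\quad V=\sum_kV_k,\qquad H_k=\tfrac12(e^*e+ee^*),\quad V_k=\sum_{i\ne j}w_{ij}e_i^*e_j,$$
where $w_{ji}=-w_{ij}$ and $w_{21}=w_{43}=w_{13}=w_{14}=w_{23}=w_{24}=1$. Thus $H_k\ge0$ and $V_k^*=-V_k$, and $e^{t\mathcal L}$ contracts $\|\cdot\|_2$. We set
$$D_k=\langle f,H_kf\rangle,\qquad D=\sum_kD_k.$$

Multiplying $x(\eta,\eta')$ by $\exp(i\theta\sum_{k=1}^Nk\eta'_k)$ removes the phases from all the bonds except $(N,1)$. This unitary map does not affect Proposition 2.1, and we perform it now. In the same way, the remaining phase can be removed from any window of bounded length. Local computations are therefore done with $\theta=0$.

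We shall repeatedly use a finite-dimensional fact. If two non-negative quadratic forms act on a window of bounded length, and the first vanishes on the kernel of the second, then the first is $\lesssim$ the second.

**Lemma 3.1.** *Let $g\in\ker H_k$. Write $g(S,S')$ for its value when $(\sigma_k,\sigma_{k+1})=(S,S')$, the other letters being fixed.*

1. *If $S\setminus S'=\{i\}$ and $S'\setminus S=\{j\}$, then $g(S',S)=\pm g(S,S')$. The sign is $-$ exactly when the two classes are those of $\mathsf b$ and $\mathsf c$. Moreover $(V_kg)(S,S')=w(S,S')\,g(S,S')$, where $w(S,S'):=w_{ji}$.*
2. *We have $g(S,\bar S)=g(\bar S,S)$ for every $S$, and*
$$g(\mathsf a,\bar{\mathsf a})=g(\mathsf b,\bar{\mathsf b})+g(\mathsf c,\bar{\mathsf c}),\qquad (V_kg)(\mathsf a,\bar{\mathsf a})=-(V_kg)(\bar{\mathsf a},\mathsf a)=2g(\mathsf b,\bar{\mathsf b}).$$

*Proof.* We have $H_k=\frac12\sum_i\mathbf 1\{\zeta^i_k\ne\zeta^i_{k+1}\}+\sum_{i\ne j}e_i^*e_j$. In the first case, this gives
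$$(H_kg)(S,S')=g(S,S')+(-1)^{i+j}g(S',S),\qquad (V_kg)(S,S')=w_{ij}(-1)^{i+j}g(S',S).$$
The integer $i+j$ is even exactly for the classes of $\mathsf b$ and $\mathsf c$, and the first assertion follows.

For the second, write $g_{ij}=g(S,\bar S)$ when $S=\{i,j\}$. The equation $eg=0$ reads
$$g_{13}=g_{12}+g_{14}=g_{23}+g_{34},\qquad g_{24}=g_{12}+g_{23}=g_{14}+g_{34}.$$
Hence $g_{13}=g_{24}$, $g_{14}=g_{23}$ and $g_{12}=g_{34}$. Finally,
$$(V_kg)_{13}=-(w_{12}g_{23}+w_{14}g_{34}+w_{32}g_{12}+w_{34}g_{14})=2g_{14},$$
$$(V_kg)_{24}=-(w_{21}g_{14}+w_{23}g_{34}+w_{41}g_{12}+w_{43}g_{23})=-2g_{14}.\qquad\square$$

In particular $|g|$ is invariant under the exchange $\tau_k$ of the letters at $k$ and $k+1$. Projecting $f$ onto $\ker H_k$, we get $\||f|\circ\tau_k-|f|\|^2\lesssim D_k$. By the Cauchy–Schwarz inequality, if $\pi=\tau_{k_1}\cdots\tau_{k_m}$ then
$$\big\||f|\circ\pi-|f|\big\|^2\lesssim m\sum_{i=1}^mD_{k_i}. \tag{3.1}$$
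If $\pi$ is a product of at most three arbitrary transpositions, the left-hand side is therefore $\lesssim ND$.

### 3.2 The action of the asymmetry

Let $\Lambda_k=\{k-1,\dots,k+2\}$, and let $P_k$ be the projection onto the common kernel of $H_{k-1},H_k,H_{k+1}$. We introduce
$$\tilde V_k=V_{k-1}+V_k+V_{k+1},\qquad T_k=H_k\tilde V_kP_k,\qquad \mathcal T=\sum_k(T_k+T_k^*),\qquad W=\sum_k\|T_kf\|^2 .$$
We call *patterns* the three strings
$$(\mathsf a,\mathsf b,\mathsf c,\mathsf a),\qquad(\mathsf a,\mathsf c,\mathsf b,\mathsf a),\qquad(\mathsf c,\mathsf b,\bar{\mathsf b},\mathsf c).$$

**Lemma 3.2.** *The following bounds hold.*

1. *For each pattern, $\sum_k\|\mathbf 1\{\sigma\text{ shows the pattern on }\Lambda_k\}f\|^2\lesssim W+D$.*
2. *$|\langle f,\mathcal Tf\rangle|\lesssim\sqrt{ND}\,\|f\|$ and $\|\mathcal Tf\|^2\lesssim W+ND$.*
3. *$|\mathrm{Re}\langle Hf,Vf\rangle|\lesssim\sqrt{DW}+D$.*
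4. *$\langle f,[\mathcal T,V]f\rangle\ge cW-CD-C\sqrt{ND}\,\|f^{\mathsf c}\|$.*

*Proof.* Set $d_k=\sum_{|j-k|\le2}D_j$. Then $\|(1-P_k)f\|^2\lesssim d_k$ and $\|T_k^*f\|^2\lesssim d_k$.

*First bound.* It suffices to show that $g$ vanishes on the patterns when $P_kg=g$ and $T_kg=0$. In that case both $g$ and $g'=\tilde V_kg$ belong to $\ker H_k$.

Let $(S,S',S'',S)$ be one of the first two patterns. By Lemma 3.1, on this string $g'=w_*g$, where $w_*=w(S,S')+w(S',S'')+w(S'',S)$ is an odd integer. On the string $(S,S'',S',S)$ we have $g'=-w_*g$. Under the exchange of the two middle letters, $g$ and $g'$ are multiplied by the same sign. Hence $g$ vanishes on the pattern.

For the third pattern, note that $w(\mathsf c,\mathsf a)+w(\bar{\mathsf a},\mathsf c)=w_{32}+w_{14}=0$. Lemma 3.1 then gives
$$g'(\mathsf c,\mathsf a,\bar{\mathsf a},\mathsf c)=-g'(\mathsf c,\bar{\mathsf a},\mathsf a,\mathsf c)=2g(\mathsf c,\mathsf b,\bar{\mathsf b},\mathsf c).$$
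The two values of $g'$ are equal because $g'\in\ker H_k$, so they vanish.

*Second bound.* We have $\sum_k\|T_k^*f\|\lesssim\sqrt{ND}$. This proves the first inequality, and it also bounds $\|\sum_kT_k^*f\|$. If $\Lambda_j\cap\Lambda_k=\emptyset$, then $\langle T_jf,T_kf\rangle=\langle T_k^*f,T_j^*f\rangle$. These pairs contribute $O(ND)$ to $\|\sum_kT_kf\|^2$, and the other pairs contribute $O(W)$.

*Third bound.* For $|j-k|\ge2$ the operator $H_kV_j$ is skew-adjoint, so $\mathrm{Re}\langle Hf,Vf\rangle=\sum_k\mathrm{Re}\langle H_kf,\tilde V_kf\rangle$. Since $P_kH_k=0$,
$$\langle H_kf,\tilde V_kf\rangle=\langle(1-P_k)f,T_kf\rangle+\langle H_kf,\tilde V_k(1-P_k)f\rangle .$$
This is $O(\sqrt{d_k}\,\|T_kf\|+d_k)$, and we sum over $k$.

*Fourth bound.* Let $V_k'=\sum_{|j-k|\le2}V_j$. The operator $C_k=[T_k+T_k^*,V]=[T_k+T_k^*,V_k']$ is self-adjoint and acts on $\Lambda_k'=\{k-2,\dots,k+3\}$. Let $P_k'$ be the projection onto the common kernel of the $H_j$ with $|j-k|\le2$. If $P_k'g=g$, then $T_k^*g=0$ and $H_kV_{k\pm2}\,g=0$. Thus
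$$\langle g,C_kg\rangle=2\,\mathrm{Re}\langle T_kg,V_k'g\rangle=2\langle\tilde V_kg,H_k\tilde V_kg\rangle\ge c\|T_kg\|^2. \tag{3.2}$$

Let $P_k''\le P_k'$ be the projection onto those $g$ which, in addition, vanish whenever $\Lambda'_k$ contains a letter of the class of $\mathsf c$. We claim that $C_kP_k''=0$.

Take such a $g$, and a bond $(j,j+1)$ in $\Lambda_k'$. On the support of $g$, both letters of the bond contain exactly one element of $\{1,2\}$. This property is preserved by $e_3+e_4$ and destroyed by $e_1+e_2$. Since $eg=0$, each of these two operators annihilates $g$, and the same holds for their adjoints. Consequently
$$V_jg=\big([e_1^*,e_1]+[e_3^*,e_3]\big)g=(\varphi_j-\varphi_{j+1})g,\qquad\varphi=\zeta^1+\zeta^3 .$$
It follows that $\tilde V_kg=(\varphi_{k-1}-\varphi_{k+2})g$, so $T_kg=0$. It also follows that $V_k'g=(\varphi_{k-2}-\varphi_{k+3})g$, and this multiplier commutes with $T_k$ and $T_k^*$. The claim is proved.

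We have $\|(1-P_k')f\|^2\lesssim d_k$ and $\|(1-P_k'')f\|^2\lesssim d_k+\|f^{\mathsf c}\|^2$. Write $f=P_k'f+(1-P_k')f$, and use $C_kP_k'=C_kP_k'(1-P_k'')$ in the cross term. With (3.2), we obtain
$$\langle f,C_kf\rangle\ge c\|T_kf\|^2-Cd_k-C\sqrt{d_k}\,\|f^{\mathsf c}\| .$$
Summing over $k$ concludes the proof. $\square$

### 3.3 Two Poincaré inequalities

In this subsection, $f$ represents a balanced $M\ge0$ with $\operatorname{tr}M\le1$.

**Lemma 3.3.** *We have $\|f^{\mathsf c}\|^2\lesssim W+ND+N^{-2}\|f\|^2+|\mathcal X|^{-1/2}$.*

*Proof.* We cover the strings with $n_{\mathsf c}\ge1$ by three families.

*One class has density at least $0.9$.* Let $(S,S',S'')$ be an ordering of $(\mathsf a,\mathsf b,\mathsf c)$. Let $\chi$ be the piecewise linear function of $\rho_S$ that equals $0$ below $0.8$ and $1$ above $0.9$. For a letter $R$, set $m_R=\|\chi\mathbf 1\{\sigma_1=R,\sigma_2=\bar R\}f\|$.

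Changing two letters modifies $\chi$ by $O(1/N)$. The three-term relation of Lemma 3.1 therefore yields
$$m_S\le m_{S'}+m_{S''}+C\sqrt D+C\|f\|/N .$$
By (3.1), replacing the sites $1,2$ by any two distinct sites changes $m_R$ by $O(\sqrt{ND})$. Taking the quadratic mean over these sites, we get
$$m_R=\frac{\|\chi n_Rf\|}{\sqrt{N(N-1)}}+O(\sqrt{ND}).$$
On the support of $\chi$ we have $\rho_S\ge0.8$ and $\rho_{S'},\rho_{S''}\le0.2$. Hence $\|\chi f\|^2\lesssim ND+N^{-2}\|f\|^2$.

*All densities are below $0.9$, and $n_{\mathsf b},n_{\mathsf c}\ge1$.* Then two classes have density at least $0.05$. So for one of the patterns $(S,S',S'',S)$, the string belongs to
$$\mathcal B=\{\rho_S\ge0.05,\ \rho_{S'}\ge0.05,\ n_{S''}\ge1\}.$$
For each site $i$, set $g_i=\mathbf 1\{\sigma_i=S''\}\,n_{S''}^{-1/2}|f|$. Take distinct sites $j_1,j_2,j_3$ outside $\{i-2,\dots,i+1\}$. We transpose them with $i-2,i-1,i+1$, using only bonds that do not contain $i$. As in (3.1), this gives
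$$\big\|\mathbf 1\{(\sigma_{j_1},\sigma_{j_2},\sigma_{j_3})=(S,S',S)\}g_i\big\|^2\lesssim\big\|\mathbf 1\{\text{pattern on }\Lambda_{i-1}\}f\big\|^2+N\sum_{k\ne i-1,i}\|g_i\circ\tau_k-g_i\|^2 .$$
We sum over $i,j_1,j_2,j_3$ and divide by $N^3$. The left-hand side becomes at least $c\|\mathbf 1_{\mathcal B}f\|^2$. Since $\sum_i\mathbf 1\{\sigma_i=S''\}/n_{S''}\le1$, the last term contributes $O(ND)$. By Lemma 3.2, we get $\|\mathbf 1_{\mathcal B}f\|^2\lesssim W+ND$.

*We have $n_{\mathsf b}=0$.* Define $\phi(\eta)=\big(\sum_{\eta'}M(\eta,\eta';\eta,\eta')^2\big)^{1/2}$. Then $\|\phi\|=\|\mathbf 1\{n_{\mathsf b}=0\}f\|$ and $\sum_\eta\phi(\eta)\le\operatorname{tr}M\le1$. By the triangle inequality, $\sum_k\|\phi\circ\tau_k-\phi\|^2\lesssim D$. The inequality (5.1) gives
$$\|\phi\|^2\log\big(|\mathcal X|\,\|\phi\|^2\big)\lesssim N^2D .$$
Since $\log|\mathcal X|\ge cN$, either $\|\phi\|^2\le|\mathcal X|^{-1/2}$ or $\|\phi\|^2\lesssim ND$. $\square$

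The strings with $n_{\mathsf c}=0$ carry the slow hydrodynamic modes. The next lemma says that there are few of them.

**Lemma 3.4.** *For every integer $1\le\kappa\le\sqrt N$, there is a projection $\Pi_\kappa$ of $\mathcal K$ onto a space of diagonal matrices, of dimension at most $(\kappa^2+1)^\kappa$, such that*
$$\|f-f^{\mathsf c}\|^2\lesssim\|\Pi_\kappa M\|_2^2+N^2\kappa^{-2}D+N^{-1/2}\|f\|^2 .$$

*Proof.* We regard $f^0=f-f^{\mathsf c}$ as a function of $(\eta^1,\eta^4)$. Let $\tau^1_{ij}$ exchange the values at $i$ and $j$ of $\eta^1$ only. We claim that for $1\le i<j\le N$,
$$\|(\tau^1_{ij}-1)f^0\|^2\lesssim(j-i)\sum_{i\le k<j}D_k+\big\|\mathbf 1\{\sigma_i=\mathsf c,\ \sigma_j=\bar{\mathsf c},\ n_{\mathsf c}=1\}f\big\|^2. \tag{3.3}$$

Suppose first that $j=i+1$. If the two letters are not complementary, $\tau^1_{ij}$ fixes or exchanges them. If they are complementary, it switches between the classes of $\mathsf a$ and $\mathsf b$. So the claim follows from Lemma 3.1.

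For general $j$, let $\pi$ be the product of nearest-neighbour exchanges that carries $j$ to $i+1$. No minus sign occurs in Lemma 3.1 among the letters seen by $f^0$, so (3.1) holds with $f^0$ in place of $|f|$. Moreover,
$$\|(\tau^1_{ij}-1)f^0\|\le\|(\tau^1_{i,i+1}-1)f^0\|+2\|f^0\circ\pi-f^0\| .$$
We apply the case $j=i+1$, and then use (3.1) to carry the letter $\bar{\mathsf c}$ back to $j$. This proves (3.3).

For an interval $I\subset\{1,\dots,N\}$, set $\Xi_I=\sum_{i<j\in I}(1-\tau^1_{ij})$, and write $\Xi$ for the full interval. Split $\{1,\dots,N\}$ into $\kappa$ blocks $I$ with lengths between $N/(2\kappa)$ and $2N/\kappa$. The corresponding $\Xi_I$ commute with each other and with $\Xi$.

Let $\Pi_\kappa$ project onto the functions of $\eta^1$ that are polynomials of degree at most $\kappa^2$ and are symmetric within each block. They are polynomials of degree at most $\kappa^2$ in the $\kappa$ block counts, which gives the bound on the dimension. By the spectral decomposition recalled in Section 5.1, on functions of $\eta^1$ we have
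$$1-\Pi_\kappa\le\sum_I\frac{\Xi_I}{|I|}+\frac{2\,\Xi}{N\kappa^2}.$$
The indicators in (3.3) are disjoint for different pairs $(i,j)$. Summing (3.3), we get
$$\|(1-\Pi_\kappa)f^0\|^2\lesssim N^2\kappa^{-2}D+(\kappa/N)\|f\|^2 .$$
Finally, $\|\Pi_\kappa f^0\|=\|\Pi_\kappa M\|_2$ because $M$ is balanced. $\square$

### 3.4 Hypocoercivity

We remove the slow modes by adding a loss term. For $1\le\kappa\le\sqrt N$, set $\gamma=\kappa^2/N^2$ and consider
$$\partial_tM=\mathcal LM-\tfrac\gamma2(\Pi_\kappa M+M\Pi_\kappa). \tag{3.4}$$
This amounts to replacing $\mathcal G$ by $\mathcal G-\gamma\Pi_\kappa/2$. So $M$ remains non-negative and balanced, and its trace does not increase.

**Lemma 3.5.** *There are constants $C_1,C_2$ such that $\mathcal E=C_1\|f\|^2+C_2D-\varepsilon\langle f,\mathcal Tf\rangle$ is comparable to $\|f\|^2+D$ and such that, along (3.4) with $M\geq0$ balanced and $\operatorname{tr}M\le1$,*
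$$\partial_t\mathcal E\le-c\gamma\,\mathcal E+C|\mathcal X|^{-1/2}.$$

*Proof.* By Lemma 3.2, $\varepsilon|\langle f,\mathcal Tf\rangle|\lesssim\sqrt D\,\|f\|$. This gives the comparison when $C_1$ and $C_2$ are large.

Set $R=\|\Pi_\kappa M\|_2$. The loss term in (3.4) has norm at most $\gamma R$. Using Lemma 3.2 and $\varepsilon^2N=1$, we obtain
$$\partial_t\|f\|^2=-2D-2\gamma R^2,$$
$$\partial_tD\le-\|Hf\|^2+C\varepsilon\sqrt{DW}+CD+\gamma^2R^2,$$
$$-\varepsilon\,\partial_t\langle f,\mathcal Tf\rangle\le-c\varepsilon^2W+CD+C\varepsilon\sqrt D\,\|f^{\mathsf c}\|+C\big(\varepsilon\sqrt W+\sqrt D\big)\big(\|Hf\|+\gamma R\big).$$
By Lemma 3.3 and Young's inequality, the last right-hand side is at most
$$-\tfrac c2\varepsilon^2W+C\big(\|Hf\|^2+D+\gamma^2R^2+N^{-3}\|f\|^2+|\mathcal X|^{-1/2}\big).$$
We choose $C_2$ large enough to absorb $\|Hf\|^2$. We then apply Young's inequality to $\varepsilon\sqrt{DW}$, and choose $C_1$ large enough to absorb $D$ and $\gamma^2R^2$. This yields
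$$\partial_t\mathcal E\le-c\big(\varepsilon^2W+D+\gamma R^2\big)+CN^{-3}\|f\|^2+C|\mathcal X|^{-1/2}.$$
Since $\gamma\le\varepsilon^2$, Lemmas 3.3 and 3.4 show that
$$\gamma\mathcal E\lesssim\varepsilon^2W+D+\gamma R^2+|\mathcal X|^{-1/2}.$$
The term $N^{-3}\|f\|^2$ is negligible because $\gamma\ge N^{-2}$, and the lemma follows. $\square$

*Proof of Proposition 2.1.* Along $e^{t\mathcal L}M$ we have $2\int_0^1D\,dt\le\|M\|_2^2$. So there is a time $t_0\le1$ at which $\mathcal E\lesssim1/N$.

Fix $\kappa_0$ with $\sum_{\kappa\ge\kappa_0}\kappa^{-5/4}\le\delta/4$. From time $t_0$ on, we run (3.4) successively with $\kappa=\kappa_0,\kappa_0+1,\dots,\lfloor\sqrt N\rfloor$. Stage $\kappa$ lasts $N^2\kappa^{-5/4}$, except for the last stage, which continues until time $\delta N^2$. Let $M_t'$ be the resulting solution.

The functional $\mathcal E$ does not depend on $\kappa$. When stage $\kappa$ begins, the integral of $\gamma$ is $\sum_{\kappa_0\le i<\kappa}i^{3/4}\ge c\kappa^{7/4}-C$. By Lemma 3.5, throughout that stage,
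$$\|M_t'\|_2\lesssim N^{-1/2}e^{-c\kappa^{7/4}}+e^{-N/8}.$$
The last stage lasts at least $\delta N^2/2$ and has $\gamma\ge1/(4N)$. Hence $\|M'_{\delta N^2}\|_2\lesssim e^{-c_1N}$ for some $c_1>0$.

We now bound what has been lost. The semigroup $e^{t\mathcal L}$ contracts the trace norm of self-adjoint operators, and $\|\Pi_\kappa M'\|_1\le(\kappa^2+1)^{\kappa/2}\|M'\|_2$. The integral of $\gamma$ over stage $\kappa$ is $O(\kappa^2)$. Duhamel's formula therefore gives
$$\big\|e^{\delta N^2\mathcal L}M-M'_{\delta N^2}\big\|_1\lesssim\sum_{\kappa\le\sqrt N}\kappa^2(\kappa^2+1)^{\kappa/2}\big(N^{-1/2}e^{-c\kappa^{7/4}}+e^{-N/8}\big)\lesssim N^{-1/2}.$$

Since $e^{t\mathcal L}$ contracts both norms, for every $t\ge\delta N^2$ we can write $e^{t\mathcal L}M=M'+M''$ with
$$\|M'\|_2\lesssim e^{-c_1N},\qquad\|M''\|_1\lesssim N^{-1/2}.$$
By Lemma 5.1, if $c$ is small enough then $\mathbf 1\{A\le cN\}$ has rank at most $e^{c_1N}$. The Cauchy–Schwarz inequality bounds the contribution of $M'$ by $Ce^{-c_1N/2}$, which concludes the proof. $\square$

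## 4 The KPZ limit

### 4.1 The displacement

The next lemma turns a large activity into a large value of $Q(\omega)$.

**Lemma 4.1.** *Let $\beta=\beta_N$ satisfy $N^{-5/2}\ll\beta\le\varepsilon/10$, and consider words on $(0,t)$. For every $x\in\mathcal K$,*
$$\int e^{-\beta Q(\omega)}\|\Gamma^\omega x\|^2d\omega\le\|x\|^2. \tag{4.1}$$
*Fix $\delta>0$. Uniformly over $\theta$, over $t\ge2\delta N^2$ and over diagonal $y$ with $\|y\|\le1$,*
$$\Big(\int_{\omega\ne\emptyset}e^{-\beta Q(\omega)}\|\Gamma^\omega y\|^2d\omega\Big)^2\le o(1)+\|e^{(t-2\delta N^2)\mathcal G}y\|^2-\|e^{t\mathcal G}y\|^2. \tag{4.2}$$

*Proof.* The bound (4.1) follows from (2.5), since $pe^{-\beta}+qe^\beta\le2$.

Set $\mu=\frac12(pe^{-2\beta}+qe^{2\beta})=\cosh2\beta-\varepsilon\sinh2\beta$, so that $\mu\le1-\varepsilon\beta$. By (2.5) again,
$$\int e^{-2\beta Q(\omega)}\mu^{-|\omega|}\|\Gamma^\omega y\|^2d\omega=\|y\|^2.$$
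By the Cauchy–Schwarz inequality, the left-hand side of (4.2) is therefore at most
$$\int_{\omega\ne\emptyset}\mu^{|\omega|}\|\Gamma^\omega y\|^2d\omega=\mu\int_0^t\operatorname{tr}\big(e^{(t-s)\mathcal L_{\mu p,\mu q}}\Sigma_s\big)\,ds. \tag{4.3}$$
Here we decomposed according to the first commutator applied to $y$, and we set $y_s=e^{s\mathcal G}y$ and
$$\Sigma_s=\sum_k\big(p|L_ky_s\rangle\langle L_ky_s|+q|L_k^*y_s\rangle\langle L_k^*y_s|\big).$$
Note that $\operatorname{tr}\Sigma_s=-\partial_s\|y_s\|^2$. So the times $s\ge t-2\delta N^2$ contribute at most the difference of norms in (4.2).

Consider the other times. The generator commutes with the rotations of the ring, so we may replace $\Sigma_s$ by its average over rotations. Since $y_s$ is diagonal, this average is balanced. Its blocks are indexed by $\eta^1-\eta^2=\pm(\delta_{k+1}-\delta_k)$, and each has trace at most $\operatorname{tr}\Sigma_s/N$. Normalising it to have unit trace, we obtain an operator $M$ with $\|M\|_2^2\le1/N$.

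Set $M_v=e^{v\mathcal L_{\mu p,\mu q}}M$. Comparing Dyson series gives $0\le M_v\le e^{v\mathcal L}M$. By (2.5) and Proposition 2.1, for $v\ge\delta N^2$,
$$\partial_v\operatorname{tr}M_v=-2(1-\mu)\operatorname{tr}AM_v\le-2\varepsilon\beta\,cN\big(\operatorname{tr}M_v-CN^{-1/2}\big).$$
Hence, for $v\ge2\delta N^2$,
$$\operatorname{tr}M_v\le\exp(-2c\delta\beta N^{5/2})+CN^{-1/2}=o(1).$$
Since $\int_0^t\operatorname{tr}\Sigma_s\,ds\le1$, the remaining part of (4.3) is $o(1)$. $\square$

Let $C_+$ be the set of strictly positive functions in $C(\mathbb T)$. A *cylinder function* is a bounded continuous function $\Phi$ of $(Z_{t_1},\dots,Z_{t_n})\in C_+^n$, for some finite set of times. We write $\Phi^N=\Phi(Z^N)$. By Section 5.1, $\mathbb E_N\Phi^N\to\mathbb E\Phi$. The following result contains Theorem 1.3.

**Proposition 4.2.** *Let $s\ge0$, let $r_N=o(N)$, and set $\chi_N(h)=\mathbf 1\{\|z_s(h)\|_\infty\ge e^{-r_N}\}$. For every cylinder function $\Phi$,*
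$$\lim_{N\to\infty}\big\|j_{\bar s}(\chi_N)(1-\mathsf E_{\bar s})I_N\Phi^N\big\|=0 .$$

*Proof.* We may assume that $r_N\ge\sqrt N$.

*Reduction to twisted observables.* Write $m(Z)=-\int_{\mathbb T}\log Z$. Consider the functions on $C_+$ of the form
$$F(Z)=e^{i\vartheta m(Z)}\,\phi\big(e^{m(Z)}Z\big), \tag{4.4}$$
with $\vartheta\in\mathbb R$ and $\phi$ continuous, $|\phi|\le1$. Their span is an algebra that separates points, contains the constants and is stable under conjugation. Products of such functions at finitely many times therefore span a dense subspace of $L^2(\mathbb P)$.

The operator in the statement is a contraction, and $\|\Phi^N\|_{L^2(\mathbb P_N)}\to\|\Phi\|_{L^2(\mathbb P)}$ for all cylinder functions. So it suffices to treat
$$\Phi=\Phi_0\prod_{i=1}^mF_i(Z_{t_i}),\qquad s=t_0<t_1<\dots<t_m,$$
with $F_i$ of the form (4.4) and with $|\Phi_0|\le1$ depending only on times up to $s$.

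Since $m(z_t(h))=2\lambda\,\mathrm{vol}(h)/N-\nu\bar t$, each $f_i=F_i\circ z_{t_i}$ has a twist. Multiplication by $f_i$ adds the twists and contracts the norm of reduced forms. The operators $X_\omega$ of (2.3), taken at the times $\bar t_i$, therefore have reduced forms $x_\omega$.

*An exponential bound on $\chi_N$.* We apply (2.4) at time $\bar s$. The event $\|Z^N_s\|_\infty>e^{r_N}$ has vanishing probability, so it contributes $o(1)$.

On its complement, $\lambda h_{\bar s}-\nu\bar s\ge-r_N$ at every site. If $\chi_N(h_{\bar s}+\Delta_\omega)=1$, then $\lambda(h_{\bar s}+\Delta_\omega)-\nu\bar s\le r_N$ at some site. An interface oscillates by at most $N/2$, and the spatial average of $\Delta_\omega$ is $2Q(\omega)/N$. Hence
$$2\lambda Q(\omega)/N\le2r_N+\lambda N/2,$$
and so $Q(\omega)\lesssim r_NN^{3/2}$.

Take $\beta=r_N^{-1}N^{-3/2}$, which satisfies the hypothesis of Lemma 4.1. On this complement we have $\chi_N(h_{\bar s}+\Delta_\omega)\lesssim e^{-\beta Q(\omega)}$. Since $\eta(h_{\bar s})$ is uniform, the right-hand side of (2.4) is at most
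$$o(1)+C\int_{\omega\ne\emptyset}e^{-\beta Q(\omega)}\|x_\omega\|^2d\omega .$$

*Conclusion.* We decompose according to the largest $i$ with $\omega_i\ne\emptyset$, and integrate out $\omega_1,\dots,\omega_{i-1}$ with (4.1). The last integral is then at most
$$\sum_{i=1}^m\int_{\omega_i\ne\emptyset}e^{-\beta Q(\omega_i)}\|\Gamma^{\omega_i}y_i\|^2d\omega_i,$$
where $y_i$ is the reduced form of the function $h\mapsto\mathbb E_N\big[\prod_{j\ge i}F_j(Z^N_{t_j})\,\big|\,h_{\bar t_i}=h\big]$.

Apply (4.2) with $4\delta<\min_i(t_i-t_{i-1})$. Since $e^{t\mathcal G}$ is a contraction, the difference of squared norms there is at most
$$2\inf_{a\in\mathbb R}\big\|y_i-e^{ia}e^{2\delta N^2\mathcal G}y_i\big\| .$$
Replacing $z_t$ by $z_{t+4\delta}$ multiplies a function (4.4) by a constant phase. By the Markov property and Jensen's inequality, the infimum is thus at most
$$\Big\|\prod_{j\ge i}F_j(Z^N_{t_j})-\prod_{j\ge i}F_j(Z^N_{t_j+4\delta})\Big\|_{L^2(\mathbb P_N)}.$$
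As $N\to\infty$, this converges to the same expression for $Z$. That expression vanishes as $\delta\downarrow0$, since $Z$ is continuous in time. $\square$

### 4.2 Proof of Theorem 1.1

Let $\Phi$ be a cylinder function and let $s\ge0$. By Section 5.1, $E_s\Phi$ has a version $\Phi_s$ which is a cylinder function, and
$$\big\|\mathbb E_N[\Phi^N|\mathcal F^N_{\bar s}]-\Phi_s^N\big\|_{L^2(\mathbb P_N)}\to0. \tag{4.5}$$
Let $F$ be bounded and continuous on $C(\mathbb T)$. By (1.3),
$$F(\hat Z_s)\Phi=F(Z_s)\Phi_s+F(0)(\Phi-\Phi_s),$$
which is again a cylinder function. We claim that
$$\big\|F(\hat Z^N_s)I_N\Phi^N-I_N\big(F(\hat Z_s)\Phi\big)^N\big\|\to0. \tag{4.6}$$

To see this, write
$$F(\hat Z_s^N)=F(\hat Z^N_s)\mathsf E_{\bar s}+F(0)(1-\mathsf E_{\bar s})+\big(F(\hat Z^N_s)-F(0)\big)(1-\mathsf E_{\bar s}).$$
By (2.2) and (4.5), the first two terms applied to $I_N\Phi^N$ give $I_N(F(\hat Z_s)\Phi)^N$, up to an error that vanishes in norm.

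For the third term, take $r_N=\sqrt N$. The continuity of $F$ at $0$ gives $|F\circ z_s-F(0)|\le2\|F\|_\infty\chi_N+o(1)$, uniformly on $\mathcal C_N$. So this term vanishes by Proposition 4.2, and (4.6) is proved.

We start from $\Psi=I_N\mathbf 1$ and apply (4.6) successively with $F_n,\dots,F_1$. With $\Phi=F_1(\hat Z_{t_1})\cdots F_n(\hat Z_{t_n})\mathbf 1$, we obtain
$$\big\|F_1(\hat Z^N_{t_1})\cdots F_n(\hat Z^N_{t_n})\Psi-I_N\Phi^N\big\|\to0 .$$
Finally, $\langle\Psi,I_N\Phi^N\rangle=\mathbb E_N\Phi^N\to\mathbb E\Phi$. This proves the theorem. $\square$

## 5 Appendix

### 5.1 Results on the classical exclusion process

*Convergence to the stochastic heat equation.* We use the periodic version of [BG97], which is the homogeneous case of [CT20, main theorem]. Suppose that the deterministic initial conditions $Z_0^N$ are bounded in $C^{1/4}(\mathbb T)$ and converge uniformly to $Z_0$. Then $Z^N$ converges in law, in the Skorohod space of $C(\mathbb T)$-valued paths, to the solution of (1.2) started from $Z_0$. The choice of interpolation and a constant factor in the initial condition play no role. The solution is continuous, and it stays in $C_+$ if $Z_0\in C_+$ [Mue91].

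Under $\mathbb P_N$, the increments of $\log Z^N_s$ are those of a rescaled simple random walk bridge. They are therefore tight in $C^{1/4}$. At $s=0$ they converge to a Brownian bridge, and conditioning on $h_0$ shows that $Z^N$ converges in law to $Z$ under $\mathbb P_N$.

The equation (1.2) is linear and preserves positivity, so its solution depends continuously on $Z_0\in C_+$. The Markov property then provides the cylinder function $\Phi_s$. By a subsequence argument, the convergence stated above is uniform over initial conditions in compact subsets of $C_+$ that are bounded in $C^{1/4}$. Together with the tightness of $Z_s^N$, this gives (4.5).

*The Bernoulli–Laplace spectrum* [DS87]. Consider $\sum_{i<j}(1-\tau_{ij})$ on configurations of $n$ sites with a fixed number of particles. Its eigenvalues are of the form $m(n+1-m)$ with $0\le m\le n/2$. The eigenspaces with $m\le d$ span the polynomials of degree at most $d$. In particular, the non-zero eigenvalues are at least $n$, and those with $m>d$ are at least $dn/2$.

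*The logarithmic Sobolev inequality.* For the uniform measure on $\mathcal X$ and $\phi\ge0$, Lee and Yau [LY98] proved that
$$\mathrm{Ent}(\phi^2)\lesssim N^{-1}\sum_{i<j}\mathbb E\big[(\phi\circ\tau_{ij}-\phi)^2\big].$$
Decomposing each transposition into nearest-neighbour exchanges bounds the right-hand side by $CN^2\sum_k\mathbb E[(\phi\circ\tau_k-\phi)^2]$. By Jensen's inequality, $\mathrm{Ent}(\phi^2)\ge\mathbb E[\phi^2]\log\big(\mathbb E[\phi^2]/\mathbb E[\phi]^2\big)$. In terms of norms for the counting measure, we get
$$\|\phi\|^2\log\frac{|\mathcal X|\,\|\phi\|^2}{\big(\sum_\eta\phi(\eta)\big)^2}\lesssim N^2\sum_k\|\phi\circ\tau_k-\phi\|^2. \tag{5.1}$$

### 5.2 Counting the states of low activity

**Lemma 5.1.** *For every $c_1>0$ there is $c>0$ such that, for all $\theta$ and all large $N$, the projection $\mathbf 1\{A\le cN\}$ has rank at most $e^{c_1N}$.*

*Proof.* We regard $\mathcal K$ as an invariant subspace of the space of all matrices indexed by $\{0,1\}^N$. Recall that $A=\frac12\sum_k(L_k^*L_k+L_kL_k^*)$, and that the phases can be removed from the bonds inside $\{1,\dots,N\}$. Keeping only the bonds inside $\lfloor N/n\rfloor$ disjoint blocks of length $n$, we bound $A$ from below by a sum of commuting copies of an operator $A_n\ge0$.

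A matrix $x\in\ker A_n$ commutes with the $J_k$ and $J_k^*$ of the block, hence with $\eta_k-\eta_{k+1}$. So $x(\eta,\eta')$ vanishes unless $\eta=\eta'$, or one configuration is full and the other empty. Its diagonal part depends only on the number of particles. Thus $\dim\ker A_n\le n+3$.

Choose $n$ with $n^{-1}\log(n+4)\le c_1/3$, and then $b>0$ with $\operatorname{tr}e^{-bA_n}\le n+4$. The rank in the statement is at most
$$e^{bcN}\operatorname{tr}e^{-bA}\le e^{bcN}\,4^n\,(n+4)^{N/n}.$$
It suffices to take $c=c_1/(3b)$. $\square$
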